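\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lab}{\mathit{label}}
\newcommand{\old}{\mathit{old}}

\title{Leader Election in Multi-Hop Radio Networks without Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a radio network with $n$ nodes,
diameter $D$ and no collision detection can elect a leader in
$O(D\log\frac nD+\log^3 n)$ rounds, with high probability. This implies the main
theorem of Ghaffari and Haeupler (SODA 2013), whose bound is larger by a factor
of $\min\{\log\log n,\log\frac nD\}$.

\smallskip
Their algorithm repeatedly builds clusters and runs an elimination procedure on
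a graph of clusters. In ours, a node keeps the largest candidate identifier it
has heard, compares it with its neighbors from time to time, and forwards it if
it has just grown. The analysis is an induction on the distance from the winner
and the rank of the identifier.

\smallskip
The same induction gives a one-page proof of the known $O(D+\log n)$ bound for
beep networks, which implies the second theorem of Ghaffari and Haeupler.
\end{abstract}

%--------------------------------------------------------------------
\section{Introduction}

This paper gives an elementary algorithm for leader election in radio networks
without collision detection. Its running time is that of one broadcast plus
$O(\log^3 n)$ rounds.

In a radio network, a node receives a message only when exactly one of its
neighbors transmits. Broadcasting one message then takes
$T_{BC}=O(D\log\frac nD+\log^2 n)$ rounds~\cite{CR,KP}. For a long time, the best
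way to elect a leader with high probability was to perform $\Theta(\log n)$
broadcasts~\cite{BGI2}. Ghaffari and Haeupler~\cite{GH} broke this barrier with
the bound
\begin{equation}\label{eq:GH}
 O\Big(D\log\frac nD+\log^3 n\Big)\cdot\min\Big\{\log\log n,\ \log\frac nD\Big\}.
\end{equation}
For networks with collision detection, and even for beep networks, they obtained
\begin{equation}\label{eq:GHbeep}
 O(D+\log n\log\log n)\cdot\min\Big\{\log\log n,\ \log\frac nD\Big\}.
\end{equation}

Their proof of \eqref{eq:GH} samples $\Theta(\log n)$ candidates and eliminates a
constant fraction of them in each of $O(\log\log n)$ \emph{debates}. A debate
grows, trims and refines clusters around the candidates, implements three
communication primitives on the clusters, sparsifies the resulting overlay
graph, and runs a degree-based elimination rule on it. A further argument with
increasing cluster radii handles large $D$.

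We keep the sampling and drop the other steps. It is enough to eliminate the
candidates one at a time, provided that the eliminations overlap. Each candidate
then costs $O(\log^2 n)$ rounds, and the cost of crossing the network is paid
only once. Our proofs use no outside result other than the Chernoff--Hoeffding
bounds.

%--------------------------------------------------------------------
\section{Related Work}

\noindent\textbf{Networks without Collision Detection:}
The Decay protocol is due to Bar-Yehuda, Goldreich and Itai~\cite{BGI1}. Czumaj
and Rytter~\cite{CR} and Kowalski and Pelc~\cite{KP} accelerated it to $T_{BC}$
rounds, which is optimal when nodes must be woken up by a
message~\cite{ABLP,KM}. The schedule in Section~\ref{sec:flood} is a variant of
their idea of using small transmission probabilities only rarely.

The work closest to ours is that of Czumaj and Davies. In~\cite{CD1} they elect a
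leader in $O(T_{BC})$ expected time, and in $O(T_{BC}\sqrt{\log n})$ time with
high probability. One of their procedures lets neighbors detect that they hold
different identifiers, by running Decay according to the bits of the
identifiers, and then broadcasts the larger ones. It spends two global
broadcasts to eliminate at least one candidate. We take our comparison step from
this procedure.

In~\cite{CD2} they achieve $O(D\frac{\log n}{\log D}+\log^{O(1)}n)$ rounds when all
nodes start together. This is faster than our bound when, for example,
$D=\sqrt n$. That algorithm uses two levels of random clusterings and
precomputed schedules inside the clusters. Its analysis contains a double
induction on rank and distance, and our Lemma~\ref{lem:pipe} is a pipelining
argument of the same kind. Davies~\cite{Dav} refined the algorithm, and noted
that \eqref{eq:GH} was still the best bound known for a range of polylogarithmic
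diameters.

What we add is a forwarding rule that makes such an induction work directly on
the network, with floods that last only $O(\log^2 n)$ rounds. To our knowledge,
the resulting bound is new in the range just mentioned.

\medskip
\noindent\textbf{Beep Networks:}
Casteigts, M\'etivier, Robson and Zemmari~\cite{CMRZ} elect a leader in
$O(D+\log n)$ rounds in wired networks with constant-size messages. Their nodes
append, change and delete bits of a guessed prefix of the largest identifier.
Dufoulon, Burman and Beauquier~\cite{DBB} carried this approach and this bound
over to beep networks. Neither paper needs to know $n$ or $D$. The bound and the
prefix approach of Section~\ref{sec:beep} belong to these authors. Our
contribution there is a formulation with two rules and a short proof, for the
setting of~\cite{GH} in which $n$ and $D$ are known.

%--------------------------------------------------------------------
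\section{Preliminaries}

\subsection{Network Models}

The network is a connected undirected graph with $n\ge2$ nodes and diameter $D$.
Time is divided into synchronous rounds. In the model \emph{without collision
detection}, in every round a node either listens or transmits $O(\log n)$ bits. A
listener receives a message if exactly one neighbor transmits, and otherwise
learns nothing. In the \emph{beep model}, a node either listens or beeps, and a
listener learns whether some neighbor beeped. A network with collision detection
can run any beep algorithm.

Nodes know $n$ and $D$, and nothing else about the graph. Upper bounds that are
correct up to constant factors suffice, as in~\cite{GH}. Indeed, the proofs use
$n$ and $D\le n$ only as upper bounds, with one exception: the probability that
no candidate is sampled changes from $e^{-L}$ to $e^{-\Omega(L)}$.

Logarithms are to base $2$, and $\log\frac nD$ in a running time is read as being
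at least $1$. We fix
\[
 L=c\lceil\log n\rceil ,
\]
where $c$ is a large integer constant. \emph{With high probability} means with
probability at least $1-n^{-c'}$, where $c'$ can be made any constant by
increasing $c$. For a sum $X$ of $N$ independent indicator variables we use the
Chernoff--Hoeffding bounds $\Pr[X\le \mathbb EX-t]\le e^{-2t^2/N}$ for $t\ge0$, and
$\Pr[X>2\mu]\le e^{-\mu/3}$ for $\mu\ge\mathbb EX$.

\subsection{The Leader Election Problem}

Each node draws a uniformly random $L$-bit ID. IDs are compared as binary
numbers. At the end, all nodes must output the same ID, which must belong to
exactly one node.

Initially an arbitrary nonempty set of nodes is awake. Every other node listens,
and wakes up when it first receives a message or a beep. We describe each
algorithm for a simultaneous start, and remove this assumption at the end of its
analysis.

\subsection{The Decay Protocol}

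A \emph{Decay phase of length $\ell\ge1$} consists of $\ell$ rounds and has a fixed
set of participants. In round $i$, each participant independently transmits its
message with probability $2^{-i}$. All nodes that do not transmit listen.

\begin{lemma}[\cite{BGI1}]\label{lem:decay}
A non-participant with at least $1$ and at most $2^\ell$ participating neighbors
receives a message during the phase with probability at least $1/8$.
\end{lemma}
\begin{proof}
Let $a$ be the number of these neighbors. In round $\max\{1,\lceil\log a\rceil\}$
the transmission probability $\rho\le\frac12$ satisfies $\frac12\le a\rho\le1$.
Exactly one neighbor transmits with probability
$a\rho(1-\rho)^{a-1}\ge\frac12(1-\rho)^{1/\rho}\ge\frac18$.
\end{proof}

%--------------------------------------------------------------------
\section{Our Results and Their Overview}

We prove two theorems, which imply \eqref{eq:GH} and \eqref{eq:GHbeep},
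respectively. Both running times are $O(n)$ for every $D$.

\begin{theorem}\label{thm:noCD}
In radio networks without collision detection, a leader can be elected in
$O(D\log\frac nD+\log^3 n)$ rounds, with high probability.
\end{theorem}

\begin{theorem}\label{thm:beep}
In beep networks, and hence in radio networks with collision detection, a leader
can be elected in $O(D+\log n)$ rounds, with high probability.
\end{theorem}

\subsection{The Pipelining Template}

Both algorithms run in \emph{epochs} and spread the largest competing ID $M$ from
its owner $s$. In the analysis, every node has a fixed \emph{level} in
$\{0,\dots,R\}$, which measures its distance from $s$. It also has a changing
\emph{score} in $\{0,\dots,K\}$, which measures how close it is to knowing $M$.
Call a node of level $d$ and score $j<K$ \emph{ready} if
\begin{itemize}
\item every node of level less than $d$ has score greater than $j$, and
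\item every node of level at most $d+1$ has score at least $j$.
\end{itemize}
So a ready node has something better to learn from the direction of $s$, and no
node near it is further behind. Only ready nodes have to make progress.

\begin{lemma}\label{lem:pipe}
Suppose that scores never decrease, and that every node that is ready at the
start of an epoch increases its score during that epoch. Then all nodes have
score $K$ after $R+2K$ epochs.
\end{lemma}
\begin{proof}
We show by induction on $d+2j$ that, for $0\le j\le K$, a node $v$ of level $d$ has
score at least $j$ after $d+2j$ epochs. This is trivial for $j=0$, so let $j\ge1$.
After $d+2j-1$ epochs, by induction, all nodes of level less than $d$ have score
at least $j$, and all nodes of level at most $d+1$ have score at least $j-1$.
Hence $v$ either has score at least $j$ already, or has score $j-1$ and is ready.
\end{proof}

\subsection{Implementation without Collision Detection}

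Every node holds a \emph{label}, the largest candidate ID it has heard. Its score
is the rank of that label among the $O(\log n)$ candidates. If all nodes kept
transmitting their labels, one neighbor with a larger label could be drowned out
by many neighbors with nothing new to say.

An epoch avoids this in two steps. In the \emph{comparison step}, nodes take turns
according to the bits of their labels, so a listener hears only labels different
from the one it started with. In the \emph{flooding step}, only nodes whose labels
have grown in this epoch transmit. Where all labels are at least $x$, both steps
can therefore deliver to a node with label $x$ only labels larger than $x$. The
first step starts an improvement, and the second carries it across a whole
level.

\subsection{Implementation via Beeps}

Every node holds a guessed prefix of $M$, and its score is the number of correct
leading bits. Two rules keep the guesses of neighbors within distance two in the
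binary tree of strings. A guess can then be announced in a constant number of
rounds, and a ready node needs to delete at most one bit before it appends a
correct one.

%--------------------------------------------------------------------
\section{Leader Election without Collision Detection}

This section proves Theorem~\ref{thm:noCD}.

\subsection{Flooding along a Path}\label{sec:flood}

A \emph{flood} is a sequence of Decay phases, numbered $p=1,2,\dots$. Each node is
\emph{active} or inactive, and an active node stays active. The participants of a
phase are the nodes that are active when it starts. Put
$\lambda=\lceil\log\frac{2n}{D}\rceil$ and $q=\lceil(\log n)/\lambda\rceil$. Phase
$p$ has length
\[
 \ell_p=\begin{cases}\lceil\log n\rceil&\text{if $q$ divides $p$,}\\
 \lambda+\nu(p)&\text{otherwise,}\end{cases}
\]
where $2^{\nu(p)}$ is the largest power of two dividing $p$. Since
$\sum_{p\le P}\nu(p)\le P$, the first $P$ phases take at most
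$P\lambda+P+\frac Pq\lceil\log n\rceil=O(P\lambda)$ rounds.

For the analysis, give node $v$ the \emph{weight} $w(v)=\min\{q,2^i\}$, where
$i\ge0$ is the least integer with $\deg(v)\le2^{\lambda+i}$. Whenever $w(v)$
divides $p$, we have $\deg(v)\le2^{\ell_p}$, so phase $p$ is long enough for $v$.
The weight of a path $u_0,\dots,u_m$ is $w(u_1)+\dots+w(u_m)$.

\begin{lemma}\label{lem:weight}
Any two nodes are joined by a path of weight at most $4D$.
\end{lemma}
\begin{proof}
By the minimality of $i$, we have
$w(v)\le1+2\deg(v)/2^\lambda\le1+\deg(v)\,D/n$. Take a path with the fewest edges
between the two nodes. No node has more than three neighbors on it, so the
degrees on the path sum to at most $3n$. Its weight is at most $D+3D$.
\end{proof}

\begin{lemma}\label{lem:flood}
Let $u_0,\dots,u_m$ be a path of weight $W$. Suppose that $u_0$ is active when the
flood starts, and that each of $u_1,\dots,u_m$ becomes active if it receives any
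message. Then $u_m$ is active after $16(W+qL)$ phases with probability at least
$1-e^{-L}$.
\end{lemma}
\begin{proof}
While $u_{i-1}$ is active and $u_i$ is not, every phase whose number is divisible
by $w(u_i)$ activates $u_i$ with probability at least $1/8$, whatever happened
before (Lemma~\ref{lem:decay}). So the number of phases until $u_m$ is active is
stochastically dominated by $T=\sum_{i=1}^m w(u_i)G_i$, where the $G_i$ are
independent geometric variables of mean $8$. For $0\le\theta\le1/16$,
\[
 \mathbb E\,e^{\theta G_i}=\frac1{1-8(1-e^{-\theta})}\le\frac1{1-8\theta}\le e^{16\theta}.
\]
Taking $\theta=w(u_i)/(16q)$ for each $i$ gives
$\mathbb E\,e^{T/(16q)}\le e^{W/q}$. By Markov's inequality,
$\Pr[T>16(W+qL)]\le e^{-L}$.
\end{proof}

\subsection{The Algorithm}

Let $R=\lceil4D/(qL)\rceil$. Throughout Algorithm~\ref{alg:noCD}, a node that
receives a string larger than its label adopts that string as its label.

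\begin{algorithm}[H]
\caption{Leader election without collision detection, at node $u$}\label{alg:noCD}
\begin{algorithmic}[1]
\State become a \emph{candidate} with probability $\min\{1,L/n\}$
\State $\lab\gets \mathrm{ID}_u$ if $u$ is a candidate, and $\lab\gets0^L$ otherwise
\For{each of $R+4L$ epochs}
  \State $\old\gets\lab$
  \For{$i=1$ to $L$}\Comment{comparison step}
    \State in a Decay phase of length $\lceil\log n\rceil$, participate with
           message $\old$ iff bit $i$ of $\old$ is $1$
  \EndFor
  \For{$p=1$ to $32qL$}\Comment{flooding step}
    \State in a Decay phase of length $\ell_p$, participate with
           message $\lab$ iff $\lab>\old$
  \EndFor
\EndFor
\State output $\lab$
\end{algorithmic}
\end{algorithm}

The flooding step is a flood in which a node is active when $\lab>\old$.

\subsection{Analysis}

With high probability, the initial random choices have two properties.
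\begin{enumerate}
\item[(A)] The number $K$ of candidates satisfies $1\le K\le2L$.
\item[(B)] If $y$ is the ID of a node, and $x$ is $0^L$ or the ID of another node,
then at least $L/8$ positions hold a $1$ in $y$ and a $0$ in $x$.
\end{enumerate}
Indeed, (A) fails with probability at most $e^{-L}+e^{-L/3}$. For each of the $n^2$
pairs in (B), the expected number of such positions is at least $L/4$, so (B)
fails with probability at most $n^2e^{-L/32}$. Fix choices that satisfy (A) and
(B). In particular, the IDs are distinct and nonzero.

Let $M$ be the largest candidate ID and $s$ its owner. The \emph{score} of a node
is the number of candidate IDs that are at most its label. A label is always
$0^L$ or a candidate ID, so comparing scores is the same as comparing labels, and
score $K$ means label $M$.

Let $\delta(v)$ be the least weight of a path from $s$ to $v$. The \emph{level} of
$v$ is $\lceil\delta(v)/(qL)\rceil$. Levels are at most $R$ by
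Lemma~\ref{lem:weight}. The levels of neighbors differ by at most $1$, because
every node has weight at most $q$.

\begin{lemma}\label{lem:epoch}
Condition on any history up to the start of an epoch. A node $v$ that is ready at
this time increases its label during the epoch with probability at least
$1-2e^{-L/64}$.
\end{lemma}
\begin{proof}
Let $v$ have level $d$ and $\old(v)=x<M$. On a least-weight path from $s$ to $v$,
let $a$ be the last node with $\old(a)>x$. It exists because $\old(s)=M$. Let
$u_0,\dots,u_m=v$ be the nodes that follow $a$.

Each $u_i$ has level at most $d$, because $\delta$ increases along the path. It
also has $\old(u_i)\le x$. Since $v$ is ready, it follows that each $u_i$ has level
exactly $d$ and $\old(u_i)=x$. Hence the path $u_0,\dots,u_m$ has weight
$\delta(v)-\delta(u_0)<qL$. Moreover, the neighbors of the $u_i$ have level at most
$d+1$, so
\begin{equation}\label{eq:nbr}
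 \old(u)\ge x\qquad\text{for every neighbor $u$ of any of }u_0,\dots,u_m .
\end{equation}

\emph{Comparison step.} By (B), there are at least $L/8$ phases in which $a$
participates and no node with $\old=x$ does. In each of them, $u_0$ receives a
message with probability at least $1/8$, independently. Such a message differs
from $x$, so by \eqref{eq:nbr} it is larger than $x$. Thus $u_0$ is active when the
flood starts, except with probability at most $(7/8)^{L/8}\le e^{-L/64}$.

\emph{Flooding step.} An active neighbor $u$ of $u_i$ sends a label larger than
$\old(u)$, and so larger than $x$ by \eqref{eq:nbr}. Therefore any message that
$u_i$ receives makes it active. By Lemma~\ref{lem:flood} with $W<qL$, if $u_0$ is
active at the start, then $v$ is active after $32qL$ phases, except with
probability at most $e^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noCD}]
Take a union bound over the $n$ nodes and the $R+4L=O(n+L)$ epochs. By
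Lemma~\ref{lem:epoch}, with high probability every ready node increases its score
in every epoch. Since $R+2K\le R+4L$, Lemma~\ref{lem:pipe} shows that all nodes
output $M$.

An epoch takes $O(L\log n+qL\lambda)=O(\log^2 n)$ rounds, because
$q\lambda\le\log n+\lambda=O(\log n)$. As $qL\ge(\log^2 n)/\lambda$, the total number
of rounds is
\[
 O\Big(\frac D{qL}+L\Big)\cdot O(\log^2 n)=O(D\lambda+\log^3 n).
\]

If only some nodes are awake initially, first run a flood of $16(4D+qL)$ phases in
which the active nodes are the awake ones. Each message is the current round
number, so a woken node can follow the schedule. By Lemmas~\ref{lem:weight}
and~\ref{lem:flood}, with high probability all nodes wake up during this flood,
and they start Algorithm~\ref{alg:noCD} together when it ends. This adds
$O(D\lambda+\log^2 n)$ rounds.
\end{proof}

%--------------------------------------------------------------------
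\section{Leader Election via Beeps}\label{sec:beep}

This section proves Theorem~\ref{thm:beep}. Here all nodes compete. With high
probability their IDs are distinct, and the rest of the algorithm is
deterministic. Let $M$ be the largest ID and $s$ its owner.

\subsection{The Algorithm}

Each node $v$ holds a binary string $z_v$, initially empty. In a \emph{step}, all
nodes simultaneously apply the following rules. The two conditions exclude each
other, and a node to which neither applies keeps its string.

\begin{description}
\item[Delete:] Delete the last bit of $z_v$ if some neighbor holds $z_v$ without its
last two bits, or if $z_v=y0$ and some neighbor holds $y1$.
\item[Append:] If $z_v$ is a prefix of the string of every neighbor, append the
largest bit $b$, if there is one, such that $z_vb$ is a prefix of $\mathrm{ID}_v$ or
of the string of some neighbor.
\end{description}

Every string remains a prefix of some ID. Consequently,
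\begin{equation}\label{eq:max}
 \text{if $y0$ is a prefix of $M$, then no ID and no string $z_v$ begins with $y1$.}
\end{equation}
We view strings as vertices of the binary tree in which $y$ has children $y0$ and
$y1$. A step moves each string along at most one edge.

\begin{lemma}\label{lem:close}
The strings of two neighbors are always at distance at most $2$ in the tree.
Consequently, a step can be implemented in $20$ rounds of the beep model.
\end{lemma}
\begin{proof}
Consider one step. If the distance is $0$, it becomes at most $2$. If it is $1$, the
longer string cannot be extended. If it is $2$, the strings are a grandparent and
a grandchild, or two siblings, and the Delete rule moves one of them to the
vertex between them. In the last two cases, one of the new strings is thus within
distance $1$ of the other old string. So the new distance is at most $2$.

Let the \emph{signature} of $z$ consist of $|z|\bmod5$ and the last two bits of
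$00z$. Assign one round to each of the $20$ signatures. A node $v$ beeps in the
round of the signature of $z_v$, and listens in the others. A string $z$ within
distance $2$ of $z_v$ is determined by $z_v$ and the signature of $z$: its length is
within $2$ of $|z_v|$, and all its bits except possibly the last two agree with
$z_v$. So $v$ learns the set of its neighbors' strings other than $z_v$. Neighbors
that hold $z_v$ itself do not affect the rules.
\end{proof}

\subsection{Analysis}

The \emph{level} of $v$ is its distance from $s$ in the network. Its \emph{score} is
the length of the longest common prefix of $z_v$ and $M$. An \emph{epoch} consists
of two steps.

\begin{lemma}\label{lem:mono}
Scores never decrease, and the scores of neighbors differ by at most $1$.
\end{lemma}
\begin{proof}
Suppose that the second claim holds before a step. The score of $v$ can decrease
only if $v$ deletes a bit while $z_v$ is a prefix of $M$. The first reason for
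deleting would require a neighbor whose score is lower by $2$, and the second is
excluded by \eqref{eq:max}. So no score decreases in this step. A score rises only
from some $j$ to $j+1$ by the Append rule, and then all neighbors already have score
at least $j$. So the second claim holds after the step.
\end{proof}

\begin{lemma}\label{lem:beepepoch}
A ready node $v$ increases its score within two steps.
\end{lemma}
\begin{proof}
Let $v$ have score $j<L$, and let $yb$ be the prefix of $M$ of length $j+1$, where $b$
is a bit. Since $v$ is ready, the strings of all its neighbors begin with $y$.
Unless $v=s$, it also has a neighbor $u$ of lower level, and $z_u$ begins with $yb$.
By Lemma~\ref{lem:mono}, these facts remain true.

If $z_v=y$, the Append rule applies. The bit $b$ is offered by $z_u$ or by
$\mathrm{ID}_s$, and no larger bit is offered, by \eqref{eq:max}. So $v$ appends $b$.

Otherwise $z_v$ continues $y$ with the wrong bit. By \eqref{eq:max}, $b=1$ and $z_v$
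begins with $y0$. Then $v\ne s$, since $s$ never appends $0$ to $y$ when its own ID
begins with $y1$. Lemma~\ref{lem:close} now forces $z_v=y0$ and $z_u=y1$. So $v$
deletes its last bit, and the first case applies in the next step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beep}]
Apply Lemma~\ref{lem:pipe} with $R=D$ and $K=L$. After $D+2L$ epochs, that is,
$40(D+2L)$ rounds, every node $v$ has $z_v=M$ and outputs it.

If only some nodes are awake initially, we first synchronize the clocks with two
beep waves of different speeds, as suggested in~\cite{GH}. The initially awake
nodes beep in rounds $1$ and $4$. Every other node beeps in the round after it
wakes up, ignores the following round, waits for the next beep, and beeps once
more two rounds after hearing it. By induction, a node at distance $d\ge1$ from the
initially awake set wakes up in round $d$. The first beeps of its neighbors end by
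round $d+2$, it hears the second wave in round $2d+2$, and it beeps again in round
$2d+4$. The delay $d+2$ between the two waves tells it $d$, and hence the round
number. All nodes start the election in round $2D+5$.
\end{proof}

%--------------------------------------------------------------------
\section{Conclusion}

Both leader election bounds of Ghaffari and Haeupler follow from one pipelining
lemma, without clusters, overlay graphs or superimposed codes. The multiplicative
factor in their bound for networks without collision detection disappears, and
the running time becomes $O(T_{BC})$ whenever $D\ge\log^2 n$.

They also asked whether the additive $\log^3 n$ can be lowered to $\log^2 n$. Our
argument leaves this open, since it spends $\Theta(\log^2 n)$ rounds on each of
$\Theta(\log n)$ candidates.

%--------------------------------------------------------------------
\end{document}
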